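\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vs}{\varsigma}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathbf i}
\newcommand{\sg}[2]{\langle #1,#2\rangle_\sigma}
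\newcommand{\meas}{\operatorname{meas}}
\newcommand{\parttitle}[1]{\bigskip\bigskip\centerline{#1}\nopagebreak}

\title{KAM for the nonlinear beam equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Eliasson, Gr\'ebert and Kuksin
on small quasi-periodic solutions of
$$u_{tt}+\Delta^2u+mu+\p_uG(x,u)=0,\qquad x\in\T^d,\qquad G=u^4+O(u^5).$$
Take $m$ outside a null set, and any finite set of Fourier modes of pairwise different
lengths. Then the tori of the linear equation carried by these modes survive for a set of
actions of density one at the origin, and explicit finite matrices decide whether they are
linearly stable. The original theorem gives density one under a further hypothesis on the
modes, which is not needed here. The proof consists of one Newton iteration, the
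finite-dimensional implicit function theorem and a measure estimate. It uses no Birkhoff
transformation and no action-angle variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The beam equation and previous work}
We study small solutions of
\begin{equation}\label{beam}
u_{tt}+\Delta^2u+mu+g(x,u)=0,\qquad x\in\T^d=\R^d/(2\pi\Z)^d,\qquad m\in[1,2],
\end{equation}
where
\begin{equation}\label{g}
g=\p_uG,\qquad G(x,u)=u^4+O(u^5)\ \text{ is real analytic near }\T^d\times\{0\}.
\end{equation}
The linear equation has the frequencies $\lambda_a=\sqrt{|a|^4+m}$, $a\in\Z^d$, and one
asks which of its quasi-periodic solutions survive. There are two obstacles. Once $m$ is
fixed, the frequencies can be moved only by the small amplitudes of the solution itself.
Moreover, for $d\ge2$ their multiplicities are unbounded. The earlier work may be sorted
according to these obstacles.

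a) In one dimension, Kuksin and P\"oschel \cite{KP} obtained the missing parameters from a
Birkhoff normal form.

b) In higher dimension, with external parameters, Bourgain \cite{B} constructed
quasi-periodic solutions by extending the Lyapunov--Schmidt method of Craig and Wayne
\cite{CW}. Eliasson and Kuksin \cite{EK} obtained linear stability as well, by cutting the
spheres $|a|=\mathrm{const}$ into small clusters. Gr\'ebert and Paturel \cite{GP} showed that
for a smoothing nonlinearity one can work with whole eigenspaces. Their theorem covers the
beam equation with external parameters.

c) Both obstacles are present in the work of Geng and You \cite{GY} on \eqref{beam} with
$g=g(u)$ and special sets of modes, and in that of Procesi and Procesi \cite{PP1,PP2} on the
Schr\"odinger equation. The general equation \eqref{beam} was treated by Eliasson,
Gr\'ebert and Kuksin \cite{EGK}, who also found unstable tori.

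The proof in \cite{EGK} is the only one we know of their result. It constructs a Birkhoff
normal form and diagonalises its non-integrable part. It then applies a KAM theorem for
singular perturbations, which rests on the clusters of \cite{EK}, on algebras of matrices
with off-diagonal decay, and on two nested iterations. Our purpose is to prove the result
without these steps.

\subsection{The equation in complex variables}
Let $\Lambda=(\Delta^2+m)^{1/2}$ and $e_a=(2\pi)^{-d/2}e^{\ii a\cdot x}$, so that
$\Lambda e_a=\lambda_ae_a$. Fix $m_*>d/2$ and put $Y=H^{m_*}(\T^d,\C^2)$, with norm
$\|z\|^2=\sum\langle a\rangle^{2m_*}|z_a|^2$. We call $z=(z^+,z^-)\in Y$ \emph{real} if
$z^-=\overline{z^+}$. Set
$$\sigma z=(z^+,-z^-),\qquad Bz=(2\Lambda)^{-1/2}(z^++z^-),\qquad
B^*f=(2\Lambda)^{-1/2}(f,f).$$
For the real vector with $z^+=2^{-1/2}(\Lambda^{1/2}u-\ii\Lambda^{-1/2}u_t)$ we have $u=Bz$,
and \eqref{beam} becomes
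\begin{equation}\label{system}
\dot z=X(z):=\ii\sigma\big(\Lambda z+B^*g(x,Bz)\big).
\end{equation}

\subsection{Linear tori and admissible sets}
Let $\A=\{a_1,\dots,a_n\}\subset\Z^d$ and $\om^0=(\lambda_{a_1},\dots,\lambda_{a_n})$. For
$I\in\R^n_+=(0,\infty)^n$ and $\theta\in\T^n$, let $U_I(\theta)$ be the real vector with
$$U_I(\theta)^+=\sum_l\sqrt{I_l}\,e^{\ii\theta_l}e_{a_l}.$$
Then $U_I(\theta+t\om^0)$ solves \eqref{system} with $g=0$.

\begin{definition}[\cite{EGK}]
The set $\A$ is admissible if $|a_1|,\dots,|a_n|$ are pairwise different. It is strongly
admissible if, in addition, for all $l\ne l'$ at most two points $a\in\Z^d$ satisfy
$|a|=|a_l|$ and $|a_l+a_{l'}-a|=|a_{l'}|$.
\end{definition}

From now on $\A$ is admissible. We write
$$\cS=\{a\in\Z^d:\ |a|=|a_l|\text{ for some }l\},\qquad \cL_f=\cS\setminus\A,$$
and for $a\in\cS$ we denote by $\ell(a)$ the unique such $l$.

\subsection{The matrices $M$ and $K_v$}
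The shift of the frequencies is governed by the matrix
\begin{equation}\label{M}
M_{ll'}=\frac{3}{(2\pi)^d}\,\frac{2-\delta_{ll'}}{\om^0_l\,\om^0_{l'}} .
\end{equation}
To describe stability, let $v\in\Z^d\setminus\{0\}$. Put $\vs_l(v)=\pm1$ if
$|a_l\pm v|=|a_l|$, and $\vs_l(v)=0$ if neither equality holds; they cannot both hold. Only
finitely many $v$ have $\vs(v)\ne0$. For these $v$ we define a matrix $K_v(I)$, indexed by
the support of $\vs(v)$:
\begin{equation}\label{K}
K_v(I)_{ll'}=\vs_l(v)\,(2-\delta_{ll'})\sqrt{t_lt_{l'}},\qquad
t_l=\frac{3I_l}{(2\pi)^d(\om_l^0)^2}.
\end{equation}
The $q\times q$ matrix $(2-\delta_{ll'})$ has determinant $(-1)^{q-1}(2q-1)$, so $M$ and all
$K_v(I)$ are invertible. We call $I$ \emph{elliptic} if every $K_v(I)$ has real spectrum.

\subsection{Small amplitude solutions}
A set $\fJ\subset\R^n_+$ has \emph{density one} at the origin if its relative measure in
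$\{I\in\R^n_+:|I|<\nu\}$ tends to $1$ as $\nu\to0$. A solution on an invariant torus is
\emph{linearly stable} if every solution of the linearised equation is bounded in $Y$, up to
a term tangent to the torus which grows at most linearly. (This term reflects the dependence
of the frequencies on the actions.) It is \emph{exponentially unstable} if some solution of
the linearised equation grows exponentially.

\begin{theorem}\label{main}
There is a Borel null set $\cC\subset[1,2]$ with the following property. Let $m\notin\cC$,
let $\A$ be admissible and let $g$ satisfy \eqref{g}. Then there are a set
$\fJ\subset(0,1]^n$ of density one at the origin, a real continuous map
$U':\T^n\times\fJ\to Y$, analytic in $\theta$, and a continuous map $\Omega':\fJ\to\R^n$,
such that
\begin{equation}\label{close}
\|U'(\theta,I)-U_I(\theta)\|\le|I|^{15/16},\qquad |\Omega'(I)-\om^0-MI|\le|I|^{5/4},
\end{equation}
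and the following holds.

i) For all $I\in\fJ$ and $\theta\in\T^n$, the curve $t\mapsto U'(\theta+t\Omega'(I),I)$
solves \eqref{system}.

ii) The set $\fJ$ is a countable disjoint union of compact sets $\fJ_j$, and $U'$, $\Omega'$
are $C^1$ in the sense of Whitney on each $\T^n\times\fJ_j$.

iii) The solution in i) is linearly stable if $I$ is elliptic, and exponentially unstable
otherwise. The elliptic $I\in\fJ$ form a set of positive measure, which is all of $\fJ$ if
$d=1$ or $n=1$. For every $d\ge2$ there is a strongly admissible $\A$ for which the
non-elliptic $I\in\fJ$ also have positive measure.
\end{theorem}

\begin{remark}
1) This gives the main results of \cite{EGK}, Theorems 1.3 and 1.4, with $\aleph_1=1/16$ and
$\aleph_2=1/4$. There density one is proved for strongly admissible sets, and positive
density for the other admissible sets. The condition ``$K(I)$ is trivial'' of \cite{EGK}
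means that the resonant quadratic Hamiltonian of the modes $\cL_f$ has no hyperbolic part.
By Lemma~\ref{averaged} this says that $I$ is elliptic. We neither use nor reprove the normal
form theorem and the abstract KAM theorem of \cite{EGK}.

2) One coefficient differs from the arXiv text of \cite{EGK}. The formula for $z_4^+$ in its
Section~4.3 counts each pair of distinct modes of $\A$ twice. For $n\ge2$ this produces
$4-3\delta_{ll'}$ in place of $2-\delta_{ll'}$ in \eqref{M}, and it changes the diagonal of
\eqref{K}. The value \eqref{M} is forced. Indeed, take the coefficient of
$e^{\ii\theta_l}e_{a_l}$ in the equation $\Omega'\cdot\p_\theta U'=X(U')$. With the first
bound in \eqref{close}, it gives $\Omega'=\om^0+MI+o(|I|)$ when the $I_l$ are comparable.
\end{remark}

\subsection{The method and its sources}
The proof rests on three observations.

First, we rotate the whole sphere $|a|=|a_l|$ by the angle $\theta_l$, and treat all modes
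of $\cS$, excited or not, as a single finite block $E_0$. We solve the invariance equation
only modulo a constant vector in $E_0$. The iteration then never inverts the degenerate part
of the problem. The constant is removed afterwards by the implicit function theorem.

Second, the choice of $m$ excludes all near-resonances up to an order which is a negative
power of the amplitude. So, if the Diophantine exponent is large, the Diophantine constant
can be taken independent of the amplitude. The perturbation problem is then regular.

Third, the matrix acting on $E_0$ need not be diagonalised. In the measure estimate we
replace it by a Taylor polynomial, whose eigenvalues are controlled by Cauchy's inequality.

Most of the individual tools are known. Correcting a quasi-periodic solution while reducing
its linearisation is the scheme of Jorba and Sim\'o \cite{JS}. Counterterms go back to Moser
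\cite{Mo}; for their use at a degenerate equilibrium see \cite{Xu}, and for their removal by
a conservation law see for instance \cite{BaB}. Whole eigenspaces serve as blocks in
\cite{GP}. Non-resonance conditions on the final frequencies alone are used in \cite{BeB}.
Lemma~\ref{homological} combines an integral formula from \cite{BDM} with a Cauchy--Schwarz
argument of the type used in \cite{Po}. Approximation by Taylor polynomials in measure
estimates is an idea of Yomdin \cite{Yo}. The rotation of the modes $\cL_f$ is taken from
\cite{EGK}, the separation of eigenvalues through irreducibility from \cite{PP1,PP2}, and the
stability argument from Krein's theory \cite{YS}. All that we need from these sources is
proved below.

\medskip\noindent{\bf Plan of the text.}
Part~I sets up the equation for a torus. Part~II contains the choice of the mass and the
finite-dimensional algebra. Part~III contains the iteration. Theorem~\ref{main} is proved in
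Part~IV.

\medskip\noindent{\bf Notation.}
For $k\in\Z^n$ we put $|k|=\sum|k_l|$; other finite-dimensional vectors carry the Euclidean
norm. We write $\langle x\rangle=\max(1,|x|)$, $\p_l=\p/\p\theta_l$ and
$\p_\om=\sum\om_l\p_l$. The amplitude $\eps>0$ is always sufficiently small. The positive
constants $c,C$, and those implied by $O(\cdot)$, may depend on $d,m_*,\A,m,G$, and in
Part~IV on a cube $\cD$. They never depend on $\eps$ or on the step of the iteration.

\parttitle{PART I. THE FUNCTIONAL SETTING}

\section{Rotating coordinates and function spaces}

\subsection{The phase space}
Consider on $Y$ the indefinite Hermitian form
$$\sg{z}{y}=\int_{\T^d}\big(z^+\overline{y^+}-z^-\overline{y^-}\big)\,dx .$$
On real vectors it is antisymmetric. An operator is \emph{real} if it maps real vectors to
real vectors. A real operator is \emph{Hamiltonian} if it is skew for this form, and
\emph{symplectic} if it is invertible and preserves the form. For functions of
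$\theta\in\T^n$ these words are meant pointwise.

Let $Y_1=\Lambda^{-1}Y$, with norm $\|\Lambda z\|$. Let $\cB$ be the space of bounded
operators $Y\to Y_1$, with the operator norm. Since $\Lambda\ge1$, it is a Banach algebra
(without unit) which acts on both $Y$ and $Y_1$.

\begin{lemma}\label{noether}
For every small, real, smooth map $z:\T^n\to Y_1$ and every $\om\in\R^n$,
$$\int\sg{\p_{l'}z}{\p_lz}\,d\theta=0,\qquad \int\sg{\p_\om z-X(z)}{\p_lz}\,d\theta=0 .$$
\end{lemma}

\begin{proof}
The first integral is antisymmetric in $l,l'$ because $z$ is real, and symmetric by
integration by parts. For the second, note that $\sg{X(z)}{\p_lz}$ is the
$\theta_l$-derivative of
$\frac\ii2\langle\Lambda z,z\rangle_{L^2}+\ii\int G(x,Bz)\,dx$.
\end{proof}

\subsection{Rotating coordinates}
Let $P_l$ be the projection onto the Fourier modes with $|a|=|a_l|$, and let
$$\Gamma(\theta)=\exp\Big(\ii\sigma\sum_l\theta_lP_l\Big).$$
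This is a trigonometric polynomial. Its values are unitary and symplectic, and commute with
$\Lambda$. For $z=\eps\Gamma w$ we have $\p_\om z-X(z)=\eps\Gamma\cE(w)$, where
\begin{gather*}
\cE(w)=\p_\om w-N^0w-F(w),\\
N^0=\ii\sigma\Big(\Lambda-\sum_l\om_lP_l\Big),\qquad
F(w)=\ii\eps^{-1}\sigma\Gamma^{-1}B^*g(x,\eps B\Gamma w).
\end{gather*}
Thus we must solve $\cE(w)=0$. The linearisation is $\cE'(w)=\p_\om-N^0-F'(w)$, with
$$F'(w)=\ii\sigma\Gamma^{-1}B^*\,\p_ug(x,\eps B\Gamma w)\,B\Gamma .$$
If $w$ is real, then $F(w)$ is real and $F'(w)$ is Hamiltonian.

\subsection{Blocks}
Let $E_0$ be the range of $\sum P_l$, and let $D=\dim E_0$. We identify a real vector
$\zeta\in E_0$, $\zeta^+=\sum_{a\in\cS}\zeta_ae_a$, with $(\zeta_a)\in\C^\cS$. For $j\ge1$,
let $E_j$ and $E_{-j}$ be spanned by the vectors $(e_a,0)$ and $(0,e_a)$ respectively, where
$|a|^2=j-1$ and $a\notin\cS$. Only indices with $E_j\ne\{0\}$ will be used. The decomposition
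$Y=\bigoplus E_j$ is orthogonal both for the scalar product and for $\sg\cdot\cdot$. We
denote its projections by $\pi_j$.

Put $\mu_0=0$ and $\mu_{\pm j}=\pm\sqrt{(j-1)^2+m}$ for $j\ge1$. Then $N^0=\ii\mu_j$ on $E_j$
for $j\neq0$, while $N^0=\ii\sigma\sum(\om^0_l-\om_l)P_l$ on $E_0$. We have
\begin{equation}\label{mu}
|\mu_j-\mu_{j'}|\ge\tfrac14\quad(j\ne j'),\qquad
\mu_j=j-\operatorname{sgn}j+O(\langle j\rangle^{-1}).
\end{equation}
For a vector function $f(\theta)$ and an operator function $R(\theta)$, with Fourier
coefficients $\hat f(k)$ and $\hat R(k)$, we define the resonant parts
$$\Pi f=\pi_0\hat f(0),\qquad \Pi R=\sum_j\pi_j\hat R(0)\pi_j .$$
We write $f=f_{\le L}+f_{>L}$ for the splitting into harmonics $|k|\le L$ and $|k|>L$. These
operations preserve real functions and Hamiltonian operator functions.

\subsection{Norms}
Our parameters are $p=(\om,\zeta)$ in the convex set
$$\cP=\{\om\in\R^n:|\om-\om^0|\le1\}\times\{\zeta\in\C^\cS:|\zeta|\le2n\}.$$
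An integer $r\ge1$, depending only on $d,\A,m$, will be fixed in \eqref{exponents}. For
$0<s\le1$ and a function $f(\theta,p)$ with values in a Banach space, put
$$|f|_s=\sum_{k\in\Z^n}e^{s|k|}\sum_{|\beta|\le r}\frac1{\beta!}
\sup_{\cP}\|\p_p^\beta\hat f(k)\| .$$
Vectors are measured in $Y_1$ and operators in $\cB$. These norms are submultiplicative, and
$$|\Pi f|_s\le|f|_s,\qquad |f_{>L}|_{s'}\le e^{-(s-s')L}|f|_s\quad(s'<s).$$

Expanding $g=\sum_{q\ge3}g_q(x)u^q$, where $g_3=4$, we get
$$F=\sum_{q\ge3}\eps^{q-1}F_q,\qquad
F_q(w)=\ii\sigma\Gamma^{-1}B^*\big(g_q\,(B\Gamma w)^q\big).$$

\begin{lemma}\label{nonlinearity}
If $|w-\zeta|_s\le1$ and $|w_+-\zeta|_s\le1$, then
\begin{gather*}
|F(w)|_s+|F'(w)|_s\le C\eps^2,\qquad |F'(w_+)-F'(w)|_s\le C\eps^2|w_+-w|_s,\\
|F(w_+)-F(w)-F'(w)(w_+-w)|_s\le C\eps^2|w_+-w|_s^2 .
\end{gather*}
If $|w-\zeta|_s\le\eps$, then
$|F(w)-\eps^2F_3(\zeta)|_s+|F'(w)-\eps^2F_3'(\zeta)|_s\le C\eps^3$.
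\end{lemma}

\begin{proof}
The operators $B:Y\to H^{m_*+1}$ and $B^*:H^{m_*+1}\to Y_1$ are bounded. The space
$H^{m_*+1}$ is an algebra, in which $g_q$ has norm at most $C^q$ by Cauchy's inequality.
Hence $F_q$ and $F_q'$ come from multilinear maps of norm at most $C^q$ with respect to
$|\cdot|_s$. The estimates follow by summing over $q$.
\end{proof}

\parttitle{PART II. THE MASS AND THE AVERAGED SYSTEM}

\section{Small divisors of the linear equation}

We use Liouville's device of multiplying an algebraic quantity by its conjugates.

\begin{lemma}\label{mass}
There is a Borel null set $\cC\subset[1,2]$ such that, for $m\notin\cC$ and admissible $\A$,
there are $\gamma\in(0,1/8]$ and an integer $\tau_0\ge1$ with
$$|\om^0\cdot k-\mu_j+\mu_{j'}|\ge2\gamma|k|^{-\tau_0}\qquad
\text{for all }k\ne0\text{ and all }j,j'.$$
\end{lemma}

\begin{proof}
Let $Q\ne0$ be a polynomial of degree at most $q$, with integer coefficients bounded by the
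integer $H$. If $|Q(m)|<H^{-q(q+3)}$, then $m$ lies within $H^{-q-3}$ of a root of $Q$. There
are at most $(2H+1)^{q+1}$ such polynomials. So for fixed $q$, the set $\cC_{q,H}$ of
$m\in[1,2]$ for which this happens for some $Q$ has measure $O(H^{-2})$. By the
Borel--Cantelli lemma, $\cC=\bigcup_q\limsup_H\cC_{q,H}$ is a null set. Fix $m\notin\cC$.

Consider a sum $f(x)=c_0+\sum_{i\ge1}c_i\sqrt{b_i^2+x}$ with at least one and at most $n+2$
square roots. Assume that all $c_i,b_i$ are integers bounded by $H$, that the $b_i\ge0$ are
distinct, and that $c_i\neq0$ for $i\ge1$. The analytic function $f$ is not identically zero,
since its derivative blows up as $x\downarrow-\min b_i^2$. The same holds after any change of
the signs of the roots. The product over all choices of signs is therefore a non-zero integer
polynomial, of bounded degree and with coefficients $O(H^C)$. Each factor is $O(H^2)$ at
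$x=m$. Hence
\begin{equation}\label{liouville}
|f(m)|\ge cH^{-\beta}
\end{equation}
for some $\beta=\beta(n)>0$.

As $\A$ is admissible, \eqref{liouville} gives
$\operatorname{dist}(\om^0\cdot k,\Z)\ge c|k|^{-\beta}$. In proving the lemma we may assume
$|j-j'|\le C|k|$, since otherwise the divisor exceeds $1$. Suppose that
$\max(|j|,|j'|)\ge C_1|k|^{\beta+1}$ with $C_1$ large. By \eqref{mu}, $\mu_j-\mu_{j'}$ is then
within $\frac c2|k|^{-\beta}$ of an integer, and we are done. In the opposite case apply
\eqref{liouville} to the divisor itself, with $H=O(|k|^{\beta+1})$. This is allowed because
$k\neq0$ and the square roots in $\mu_j,\mu_{j'}$ differ from those in $\om^0$.
\end{proof}

From now on $m\notin\cC$, and we fix
\begin{equation}\label{exponents}
\tau=(d+1)(n+\tau_0+3),\qquad r=3D\tau .
\end{equation}

\section{The averaged system}

\subsection{Equilibria and their linearisation}
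For $\zeta\in\C^\cS$ we have
$$B\Gamma\zeta=\sum_{a\in\cS}(2\lambda_a)^{-1/2}
\big(\zeta_ae^{\ii\theta_{\ell(a)}}e_a+\text{c.c.}\big).$$
The $\theta$-average of $\int(B\Gamma\zeta)^4dx$ is therefore
\begin{equation}\label{Z}
Z(\zeta)=\frac{3}{2(2\pi)^d}\sum
\frac{\zeta_a\zeta_b\bar\zeta_{a'}\bar\zeta_{b'}}{\lambda_a\lambda_b}.
\end{equation}
The sum runs over all $a,b,a',b'\in\cS$ such that $a+b=a'+b'$ and the pairs
$(\ell(a),\ell(b))$, $(\ell(a'),\ell(b'))$ agree up to order. Differentiation under the
integral gives $(\Pi F_3(\zeta))_a=\ii\,\p Z/\p\bar\zeta_a$. For $\eta\in\R^n$ we define the
averaged vector field
$$V(\eta,\zeta)=\Pi F_3(\zeta)-\ii\sigma\sum_l\eta_lP_l\zeta,\qquad\text{that is,}\qquad
V_a=\ii\Big(\frac{\p Z}{\p\bar\zeta_a}-\eta_{\ell(a)}\zeta_a\Big).$$
We extend $\p_\zeta V$ complex-linearly to $E_0$, by regarding $\zeta_a$ and $\bar\zeta_a$ as
independent coordinates. For $\rho\in\R^n_+$ let $\zeta^\rho=U_\rho(0)$.

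\begin{lemma}\label{averaged}
We have $V(M\rho,\zeta^\rho)=0$. The operator $\p_\zeta V(M\rho,\zeta^\rho)$ is the direct
sum of a nilpotent operator on the $2n$-dimensional space of the modes $\A$, and of the
operator $\bigoplus_v\ii K_v(\rho)$ on the space of the modes $\cL_f$. All summands are
orthogonal for $\sg\cdot\cdot$. On the summand of $K_v$ this form is
$\sum_l\vs_l(v)|y_l|^2$.
\end{lemma}

\begin{proof}
We sort the terms of \eqref{Z} by their degree in the modes $\cL_f$. If $b,a',b'\in\A$, then
admissibility gives $b\in\{a',b'\}$, and so $\{a,b\}=\{a',b'\}$. Hence there are no terms of
degree one, and the terms of degree zero add up to
$\frac12\sum M_{ll'}|\zeta_{a_l}|^2|\zeta_{a_{l'}}|^2$. It follows that
$V(M\rho,\zeta^\rho)=0$ and that the linearisation does not couple $\A$ with $\cL_f$. On the
modes $\A$ it is
$$\dot y_l=2\ii\sum_{l'}\sqrt{\rho_l\rho_{l'}}\,M_{ll'}\operatorname{Re}y_{l'},$$
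and the square of this operator is zero.

For $a\in\cL_f$ put $v(a)=a-a_{\ell(a)}\ne0$ and $t_a=t_{\ell(a)}$, with $I=\rho$ in
\eqref{K}. Up to the symmetries of \eqref{Z} and conjugation, the terms of degree two are of
two kinds.
\begin{itemize}
\item $a,a'\in\cL_f$ and $b,b'\in\A$; the positions can be chosen in four ways. Either
$b=b'$ and $a=a'$, or else $b=a_{\ell(a')}$, $b'=a_{\ell(a)}$, $a\ne a'$ and $v(a)=v(a')$.
\item $a,b\in\cL_f$ and $a',b'\in\A$. Then $v(a)=-v(b)$. This forces $\ell(a)\ne\ell(b)$, so
there are two choices of $(a',b')$.
\end{itemize}
When $\zeta_{a_l}=\sqrt{\rho_l}$ for all $l$, the coefficient of $|\zeta_a|^2$ is thus
$$\frac6{(2\pi)^{d}}\sum_l\frac{\rho_l}{\lambda_a\om^0_l}=(M\rho)_{\ell(a)}+t_a,$$
and the linearised system on the modes $\cL_f$ reads
$$-\ii\dot\zeta_a=t_a\zeta_a
+2\sum_{b\ne a,\ v(b)=v(a)}\sqrt{t_at_b}\;\zeta_b
+2\sum_{v(b)=-v(a)}\sqrt{t_at_b}\;\bar\zeta_b .$$
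Given $v$, put $y_l=\zeta_{a_l+v}$ if $\vs_l(v)=1$, and $y_l=\bar\zeta_{a_l-v}$ if
$\vs_l(v)=-1$. Then $\dot y=\ii K_vy$. Each of the coordinates $\zeta_a,\bar\zeta_a$,
$a\in\cL_f$, occurs for exactly one $v$. The assertions about the form follow from its
definition.
\end{proof}

\subsection{The spectrum of $K_v$}

\begin{lemma}\label{spectrum}
There is an open cone $\cO\subset\R^n_+$ of full measure on which every $K_v$ has simple
spectrum, and on which $K_v$, $K_{v'}$ have a common eigenvalue only if $\vs(v)=\vs(v')$.

The elliptic points contain a non-empty open cone. They fill $\R^n_+$ if $d=1$ or $n=1$. For
each $d\ge2$ there is a strongly admissible $\A$ for which the non-elliptic points contain a
non-empty open cone.
\end{lemma}

\begin{proof}
Let the support of $\vs=\vs(v)$ have $q$ elements. Expansion in principal minors gives
$$\det(\alpha-K_v)=Q_\vs(\alpha,t):=\sum_{S\subset\operatorname{supp}\vs}(1-2|S|)\,
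\alpha^{q-|S|}\prod_{l\in S}\vs_lt_l .$$
This polynomial is irreducible in $\C[\alpha,t]$. Indeed, suppose it has two non-constant
factors. They are homogeneous, and no $t_l$ occurs in both, since $Q_\vs$ has degree at most
one in $t_l$. Neither is a multiple of a power of $\alpha$, since $Q_\vs(0,t)\not\equiv0$. So
one factor contains some $t_l$, and the other some $t_{l'}$. Put $\alpha=1$, $x=\vs_lt_l$,
$y=\vs_{l'}t_{l'}$, and set the remaining variables to zero. Then $1-x-y-3xy$ would be a
function of $x$ times a function of $y$, which it is not.

Different $\vs$ give different polynomials, all monic in $\alpha$. By Gauss's lemma their
discriminants and pairwise resultants with respect to $\alpha$ are non-zero. These are
homogeneous polynomials in $t$, and we let $\cO$ be the set where none of them vanishes.

Next choose $t_1,\dots,t_n>0$ one after the other, so that $Q_\vs$ has simple real roots for
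every $\vs\in\{0,\pm1\}^n$ supported in $\{1,\dots,l\}$. This is possible. If $\vs_l\ne0$,
then at $t_l=0$ we have $Q_\vs=\alpha Q_{\vs'}$, where $\vs'$ is supported in
$\{1,\dots,l-1\}$. The roots of $Q_{\vs'}$ are simple, real and non-zero, so any small
$t_l>0$ will do. The resulting point has a conical neighbourhood of elliptic points.

If $n=1$, all $K_v$ have size one. The same holds if $d=1$, because then $\vs_l(v)\ne0$
implies $|v|=2|a_l|$.

For $d\ge2$ take $a_1=(1,0)$, $a_2=(1,2)$ and $v=(-1,1)$, completed by zeros. This set is
strongly admissible, since $(1,0)$ and $(0,1)$ are the only unit lattice vectors at distance
$\sqrt5$ from $a_1+a_2$. We have $\vs(v)=(1,-1)$ and
$Q_\vs=\alpha^2-(t_1-t_2)\alpha+3t_1t_2$. The roots are non-real near the ray $t_1=t_2$.
\end{proof}

\parttitle{PART III. A KAM THEOREM WITH A COUNTERTERM}

\section{Normal forms and the KAM theorem}

A \emph{normal form} is an operator $N=N^0+N'$, where $N'\in\cB$ is Hamiltonian, independent
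of $\theta$, and preserves every $E_j$. Let $N_j$ be the restriction of $N$ to $E_j$. For
$j\ne0$ it is skew-Hermitian, because on $E_j$ the form $\sg\cdot\cdot$ is a multiple of the
scalar product. The block $N_0$ need not be diagonalisable. The \emph{frequencies} of $N$ are
the eigenvalues of the operators $-\ii N_j$, together with the number $0$, which we attach to
the index $j=0$.

\begin{definition}
The pair $(\om,N)$ is non-resonant if $\|N_j-\ii\mu_j\|\le1/16$ for all $j$, in the operator
norm of $Y$, and
\begin{equation}\label{melnikov}
|\om\cdot k-\alpha+\alpha'|\ge\gamma|k|^{-\tau}
\end{equation}
for all $k\ne0$ and all frequencies $\alpha,\alpha'$ of $N$.
\end{definition}

\begin{theorem}\label{kam}
For small $\eps$ there exist a real function $w(\theta,p)$, a symplectic operator
$\Phi(\theta,p)$ and a normal form $N(p)$, defined for all $p=(\om,\zeta)\in\cP$, with
\begin{equation}\label{bounds}
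|w-\zeta|_{1/2}\le\eps,\qquad|\Phi^{\pm1}-1|_{1/2}\le\eps,\qquad|N-N^0|_{1/2}\le C\eps^2 .
\end{equation}
Whenever $(\om,N(p))$ is non-resonant, $\cE(w)$ is a constant vector in $E_0$, and
\begin{equation}\label{reduced}
\cE'(w)\,\Phi=\Phi\,(\p_\om-N).
\end{equation}
\end{theorem}

In identities such as \eqref{reduced}, both sides act on smooth $Y_1$-valued functions of
$\theta$ and produce $Y$-valued functions.

\section{The homological equation}

For a normal form $N$ and $k\in\Z^n$, define an operator $T_k$ on $Y_1\times\cB$ by
$$T_k\xi=\ii(\om\cdot k)\xi-N\xi,\qquad T_kS=\ii(\om\cdot k)S-NS+SN .$$
For $k=0$ we restrict it to the kernel of $\Pi$. The operator $T_k$ acts separately on the
blocks $\pi_j\xi$ and $\pi_jS\pi_{j'}$, and we take it with its maximal domain. If $(\om,N)$
is replaced by $(\tilde\om,\tilde N)$, then $T_k$ changes by a bounded operator of norm at
most
\begin{equation}\label{change}
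|k|\,|\om-\tilde\om|+2\|N-\tilde N\|_\cB .
\end{equation}

\begin{lemma}\label{homological}
If $|\om-\om^0|\le1$ and $(\om,N)$ is non-resonant, then
$\|T_k^{-1}\|\le C_0\langle k\rangle^{\tau_1}$ for all $k$. Here $\tau_1=2D\tau+1$, and $C_0$
does not depend on $(\om,N)$.
\end{lemma}

\begin{proof}
Put $\kappa=\gamma\langle k\rangle^{-\tau}$.

\emph{One block.} Let $T$ be the restriction of $T_k$ to the operators $E_{j'}\to E_j$. Its
eigenvalues have modulus at least $\kappa$. For $k\neq0$ this is \eqref{melnikov}. For $k=0$
we have $j\ne j'$, and it follows from \eqref{mu}. We claim that
$\|T^{-1}\|\le C\kappa^{-2D}$, when the blocks carry the operator norm of $Y$.

If $j,j'\ne0$, then $T$ is diagonalisable with imaginary spectrum, and
$e^{tT}S=e^{\ii t\om\cdot k}e^{-tN_j}Se^{tN_{j'}}$ is an isometry. Fix $\varphi\in L^1(\R)$
with $\int\varphi(t)e^{\ii tx}dt=1/(\ii x)$ for $|x|\ge1$. It exists because this function of
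$x$ has an extension in $H^1(\R)$. Then $T^{-1}=\kappa^{-1}\int\varphi(t)e^{tT/\kappa}dt$, so
$\|T^{-1}\|\le C/\kappa$.

If $j=0$ or $j'=0$, the blocks have rank at most $D$, and we may use the Hilbert--Schmidt
norm. Choose orthonormal bases in which $N_0$ is triangular and the other $N_j$ are diagonal.
Then $T=T'+T''$, where $T'$ is diagonal and $T''$ comes from the strictly triangular part of
$N_0$. We have $\|T'^{-1}\|\le1/\kappa$, $\|T''\|\le1$ and $(T'^{-1}T'')^{2D}=0$. The finite
Neumann series proves the claim.

The last argument also applies to the blocks $\pi_j\xi$ of a vector, with $\alpha'=0$. This
proves the lemma on $Y_1$.

\emph{Summation.} Changing $\Lambda$ to the identity on $E_0$ gives an equivalent norm on
$\cB$. The modified $\Lambda$ is scalar on each $E_j$, so left multiplication by it commutes
with $T_k$. It is therefore enough to bound $S=T_k^{-1}R$ in terms of $R$ in the operator
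norm of $Y$.

On a block with $j-j'=q$ we have $T=-\ii q+O(\langle k\rangle)$. Hence
$T^{-1}=\ii/q+O(\langle k\rangle/q^2)$ for $|q|>C\langle k\rangle$. Put $c_q=\ii/q$ for these
$q$, and $c_q=0$ for the others. Then $S_{jj'}=c_{j-j'}R_{jj'}+S'_{jj'}$, where
$$\|S'\|\le\sum_q\ \sup_{j-j'=q}\|S'_{jj'}\|\le C\langle k\rangle\kappa^{-2D}\|R\| .$$
The remaining part has norm at most $C\|R\|$, because for $z\in Y$
$$\sum_j\Big\|\pi_jR\sum_{j'}c_{j-j'}\pi_{j'}z\Big\|^2
\le\|R\|^2\sum_{j,j'}|c_{j-j'}|^2\|\pi_{j'}z\|^2\le C\|R\|^2\|z\|^2 .$$
This proves the lemma.
\end{proof}

\section{Proof of the KAM theorem}

\subsection{Choice of parameters}
For $\nu\ge0$ let
$$\delta_\nu=(C_1\eps^2)^{(3/2)^\nu},\qquad s_\nu=\tfrac12(1+2^{-\nu}),\qquad
L_\nu=2^{\nu+2}\log(1/\delta_\nu).$$
Then $e^{-(s_\nu-s_{\nu+1})L_\nu}=\delta_\nu$ and $L_\nu\le4\log^3(1/\delta_\nu)$. So any
fixed expression $CL_\nu^C$ is at most $\delta_\nu^{-1/8}$ for all $\nu$, if $\eps$ is small.

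At step $\nu$ we shall have real functions $w,f$, a symplectic $\Phi$, a Hamiltonian $R$ and
a normal form $N$. All are defined on the whole of $\cP$ and satisfy
\begin{equation}\label{hyp1}
|w-\zeta|_{s_\nu},\ |\Phi^{\pm1}-1|_{s_\nu},\ |N-N^0|_{s_\nu}\le\eps,\qquad
|f|_{s_\nu},\ |R|_{s_\nu}\le\delta_\nu .
\end{equation}
We shall also have sets $\cG_0,\dots,\cG_{\nu-1}\subset\cP$, on whose intersection
\begin{equation}\label{hyp2}
\cE(w)\equiv f,\qquad \cE'(w)\Phi=\Phi(\p_\om-N-R).
\end{equation}
Here $\equiv$ means equality modulo a constant vector in $E_0$.

For $\nu=0$ we take $w=\zeta$, $f=-F(\zeta)$, $\Phi=1$, $R=F'(\zeta)$ and $N=N^0$. The
constant $C_1$ is given by Lemma~\ref{nonlinearity}.

\subsection{The step}
We drop the index $\nu$ and write $+$ for $\nu+1$.

\smallskip\noindent{\it The cut-off.}
Let $\cG$ be the set of $p$ at which $\|T_k^{-1}\|\le2C_0L^{\tau_1}$ for all $|k|\le L$. By
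\eqref{change} and \eqref{hyp1}, the $p$-derivatives of $T_k$ of orders $1,\dots,r$ are
bounded by $CL$. By the Neumann series, $\|T_k^{-1}\|\le4C_0L^{\tau_1}$ in the
$cL^{-\tau_1-1}$-neighbourhood of $\cG$. Mollifying a characteristic function, we find a
smooth real function $\chi(p)$ supported in this neighbourhood, equal to $1$ on $\cG$, with
$C^r$-norm at most $CL^C$. The rule for differentiating an inverse then gives
\begin{equation}\label{inverse}
\|\chi T_k^{-1}\|_{C^r(\cP)}\le CL^C\le\delta^{-1/8},\qquad|k|\le L .
\end{equation}

We shall solve $\p_\om\xi-N\xi=\chi e$ and $\p_\om S-[N,S]=\chi W$ among trigonometric
polynomials of degree at most $L$ in the kernel of $\Pi$. To do so we apply $\chi T_k^{-1}$
to each Fourier coefficient. Where $\chi\ne0$, the solution is unique block by block. The
equations are compatible with the conjugation
$(z^+,z^-)\mapsto(\overline{z^-},\overline{z^+})$ and with taking adjoints for
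$\sg\cdot\cdot$. Hence $\xi$ is real if $e$ is, and $S$ is Hamiltonian if $W$ is.

\smallskip\noindent{\it Correction of the torus.}
The map $b\mapsto\Pi\Phi^{-1}b$ on $E_0$ is $\eps$-close to the identity in $C^r$. So there is
a real vector $b(p)\in E_0$, of size $O(\delta)$ in $C^r$, such that $e=\Phi^{-1}(f+b)$
satisfies $\Pi e=0$. Solve $\p_\om\xi-N\xi=-\chi e_{\le L}$ and put
$$w_+=w+\Phi\xi,\qquad
f_+=\Phi(e_{>L}-R\xi)-\big(F(w_+)-F(w)-F'(w)\Phi\xi\big).$$
Where \eqref{hyp2} holds and $\chi=1$, we have
$\cE(w)+\cE'(w)\Phi\xi\equiv\Phi(e-e_{\le L}-R\xi)$. Therefore $\cE(w_+)\equiv f_+$ there. By
\eqref{inverse} and Lemma~\ref{nonlinearity},
$$|\xi|_s+|w_+-w|_s\le C\delta^{7/8},\qquad|f_+|_{s_+}\le C\delta^{7/4}\le\delta_+ .$$

\smallskip\noindent{\it Correction of the linearisation.}
Put
$$\tilde R=R+\Phi^{-1}\big(F'(w_+)-F'(w)\big)\Phi,\qquad W=\tilde R_{\le L}-\Pi\tilde R .$$
Both are Hamiltonian, and $|\tilde R|_s\le\delta+C\eps^2\delta^{7/8}\le\delta^{7/8}$. Where
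\eqref{hyp2} holds, $\cE'(w_+)\Phi=\Phi(\p_\om-N-\tilde R)$. Solve $\p_\om S-[N,S]=\chi W$,
so that $|S|_s\le C\delta^{3/4}$. Define $\Phi_+=\Phi e^S$, $N_+=N+\Pi\tilde R$ and
$$R_+=\tilde R_{>L}+(e^{-S}\tilde Re^S-\tilde R)-\int_0^1(e^{-tS}We^{tS}-W)\,dt .$$
Then $\Phi_+$ is symplectic, $N_+$ is a normal form, $R_+$ is Hamiltonian, and
$$|R_+|_{s_+}\le C\delta^{13/8}\le\delta_+ .$$
The operator $S$ is bounded on both $Y$ and $Y_1$, so we may differentiate
$e^{-tS}(\p_\om-N)e^{tS}$ in $t$. Where $\chi=1$, the derivative is $e^{-tS}We^{tS}$.
Integrating over $[0,1]$, we get
$$e^{-S}(\p_\om-N-\tilde R)e^S=\p_\om-N_+-R_+ .$$
Thus \eqref{hyp2} holds for the new objects on $\cG_0\cap\dots\cap\cG_\nu$.

\subsection{The limit}
Step $\nu$ changes $w$ and $\Phi^{\pm1}$ by $O(\delta_\nu^{3/4})$, and changes $N$ by at most
$\delta_\nu+C\eps^2\delta_\nu^{7/8}$. These bounds sum to $O(\eps^{3/2})$ and $O(\eps^2)$
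respectively. So \eqref{hyp1} persists, and $w_\nu,\Phi_\nu,N_\nu$ converge to limits
$w,\Phi,N$ satisfying \eqref{bounds}. (In this subsection the lower index is the step.)

Suppose that $(\om,N(p))$ is non-resonant. We have $\|N-N_\nu\|_\cB\le C\delta_\nu^{7/8}$.
Lemma~\ref{homological}, \eqref{change} and the Neumann series then show that $p\in\cG_\nu$
for every $\nu$. So \eqref{hyp2} holds at $p$ at every step. Letting $\nu\to\infty$ proves
Theorem~\ref{kam}.\qed

\parttitle{PART IV. SMALL AMPLITUDE SOLUTIONS}

\section{Proof of Theorem \ref{main}}

Fix a closed cube $\cD\subset\cO\cap\{|\rho|<1\}$ with sides parallel to the axes. We first
treat the actions $I=\eps^2\rho$, $\rho\in\cD$.

\subsection{Removing the counterterm}
Take $w$ from Theorem~\ref{kam} and write $\om=\om^0+\eps^2\eta$, with $\eta$ in a fixed large
ball. Since $\Pi\p_\om w=0$, Lemma~\ref{nonlinearity} and \eqref{bounds} give
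$$V^\eps(\eta,\zeta):=-\eps^{-2}\Pi\cE(w)=V(\eta,\zeta)+O(\eps)\quad\text{in }C^r .$$
Fix $\zeta_{a_l}=\sqrt{\rho_l}$ for all $l$, and consider the equations
\begin{equation}\label{bifurcation}
\operatorname{Im}V^\eps_{a_l}=0\quad(1\le l\le n),\qquad V^\eps_a=0\quad(a\in\cL_f)
\end{equation}
for the unknowns $\eta$ and $\zeta_a$, $a\in\cL_f$.

By Lemma~\ref{averaged}, the same system with $V$ in place of $V^\eps$ has the solution
$(\eta,\zeta)=(M\rho,\zeta^\rho)$. Its Jacobian there is block diagonal. The blocks are
$-\operatorname{diag}(\sqrt{\rho_l})$ and, after complexification, $\bigoplus\ii K_v(\rho)$.
Both are invertible. The implicit function theorem therefore gives a solution of
\eqref{bifurcation} for $\rho$ in a neighbourhood of $\cD$, with
\begin{equation}\label{branch}
\eta=M\rho+O(\eps),\qquad\zeta=\zeta^\rho+O(\eps)\qquad\text{in }C^r .
\end{equation}
From now on $\om,w,\Phi,N$ are regarded as $C^r$ functions of $\rho$. By \eqref{bounds} and
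the definition of $\cB$,
\begin{equation}\label{H}
N_j=\ii(\mu_j+\eps^2H_j),\qquad\|H_j\|_{C^r(\cD)}\le C/\langle j\rangle,
\end{equation}
where $H_j$ is Hermitian for $j\ne0$. Let $\cD'$ be the set of $\rho\in\cD$ for which
$(\om,N)$ is non-resonant. It is compact, being defined by closed conditions.

\begin{lemma}\label{solves}
If $\rho\in\cD'$, then $\cE(w)=0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{kam} and \eqref{bifurcation}, $\cE(w)$ is a constant real vector $b$ with
$b^+=\sum b_le_{a_l}$ and all $b_l\in\R$. For $z=\eps\Gamma w$ put
\begin{equation}\label{tangent}
\xi_l=\eps^{-1}\Gamma^{-1}\p_lz=\p_lw+\ii\sigma P_lw=\ii\sigma P_l\zeta^\rho+O(\eps).
\end{equation}
By Lemma~\ref{noether}, the function $\sg b{\xi_l}=-2\ii b_l\sqrt{\rho_l}+O(\eps|b|)$ has mean
zero for each $l$. Hence $|b|\le C\eps|b|$, and $b=0$.
\end{proof}

For $\rho\in\cD'$ we set $U'(\theta,\eps^2\rho)=\eps\Gamma(\theta)w(\theta)$ and
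$\Omega'(\eps^2\rho)=\om$. These are restrictions of $C^r$ maps, $U'$ is real and analytic in
$\theta$, and assertion i) holds. Since $U_I=\eps\Gamma\zeta^\rho$, we have
\begin{equation}\label{close2}
\|U'-U_I\|\le C\eps^2,\qquad|\Omega'-\om^0-MI|\le C\eps^3 .
\end{equation}

\subsection{The measure estimate}

\begin{lemma}\label{measure}
We have $\meas(\cD\setminus\cD')\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
By \eqref{H}, only \eqref{melnikov} can fail. Suppose it fails for some $k$ with
$L\le|k|<2L$, where $L$ is a power of $2$, and for frequencies $\alpha,\alpha'$ with indices
$j,j'$. The divisor differs from $\om^0\cdot k-\mu_j+\mu_{j'}$ by $O(\eps^2L)$. So
Lemma~\ref{mass} and \eqref{mu} give
\begin{equation}\label{large}
\eps^{-2}\le CL^{\tau_0+1},\qquad|j-j'|\le CL .
\end{equation}
In particular, the least possible $L$ tends to infinity as $\eps\to0$. It is therefore enough
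to show that, for $L$ satisfying \eqref{large}, the failures at scale $L$ occupy a set of
measure $O(L^{-1/3})$.

The matrix $M$ is invertible. By \eqref{branch}, each $k$ thus has a coordinate direction in
which the derivative of $\om\cdot k$ has modulus at least $c\eps^2L$ throughout $\cD$. Fix a
direction and consider the corresponding $k$. By Fubini's theorem we may work on one segment
in this direction. Let $t$ be the coordinate on it.

\smallskip\noindent{\it The block $j=0$.}
Cut the segment into $O(L^{1/3})$ intervals of length at most $L^{-1/3}$. On one of them let
$\tilde H(t)$ be the Taylor polynomial of $H_0$ of degree $r-1$ at the midpoint $t_0$. Then
$$\|H_0-\tilde H\|\le CL^{-r/3}=CL^{-D\tau}.$$
If $\beta$ is an eigenvalue of $H_0$, it follows that $|\det(\beta-\tilde H)|\le CL^{-D\tau}$.
So $\beta$ is within $CL^{-\tau}$ of an eigenvalue of $\tilde H$.

The eigenvalues of $\tilde H(t)$ are bounded by $C$ in the complex disc $|t-t_0|\le2$. They
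are the roots of the product of the distinct irreducible factors of
$\det(\beta-\tilde H(t))\in\C[\beta,t]$, each taken monic in $\beta$. The discriminant of this
product is a non-zero polynomial in $t$, of degree bounded in terms of $D$ and $r$. On any
disc free of its zeros, the roots are holomorphic functions of $t$.

Discard the points at distance less than $L^{-2/3}$ from these zeros. Over the whole segment
we discard a length $O(L^{-1/3})$, and the discarded set does not depend on $k$. There remain
$O(L^{1/3})$ intervals. By Cauchy's inequality, on each of them the eigenvalues of $\tilde H$
are given by at most $D$ functions with Lipschitz constant $CL^{2/3}$.

\smallskip\noindent{\it Small indices.}
Put $J=L^{n+\tau_0+3}$, so that $J^{d+1}=L^\tau$, and let $|j|,|j'|\le J$. For $j\ne0$, the
ordered eigenvalues of the Hermitian matrix $H_j$ are $C$-Lipschitz by the min-max principle.
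On each remaining interval, a failure of \eqref{melnikov} thus implies
$$\big|\om\cdot k-\mu_j+\mu_{j'}-\eps^2\operatorname{Re}(\beta(t)-\beta'(t))\big|
\le CL^{-\tau},$$
where $(j,\beta,j',\beta')$ is one of $O(J^d)$ choices and $\beta,\beta'$ are
$CL^{2/3}$-Lipschitz. The difference quotients of the function on the left have modulus at
least $\eps^2(cL-CL^{2/3})\ge\eps^2$. So the inequality holds on a set of length
$O(\eps^{-2}L^{-\tau})$. Sum over the intervals, the vectors $k$ and the choices. By
\eqref{large}, the total length is at most
$$CL^{1/3}\,L^n\,J^d\,L^{\tau_0+1-\tau}=CL^{-5/3}.$$

\smallskip\noindent{\it Large indices.}
If $\max(|j|,|j'|)>J$, then by \eqref{large} both indices have the same sign and modulus at
least $J/2$. By \eqref{mu} and \eqref{H}, $\alpha-\alpha'=j-j'+O(1/J)$. Hence $\om\cdot k$ is
within $C/J$ of one of $O(L)$ integers. For all $k$ together, this happens on a set of length
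at most $CL^{n+1}\eps^{-2}/J\le C/L$.
\end{proof}

\subsection{Linear stability}

\begin{lemma}\label{stability}
Let $\eps$ be small and $\rho\in\cD'$. The solutions on the torus $U'(\T^n,\eps^2\rho)$ are
linearly stable if $\rho$ is elliptic, and exponentially unstable otherwise.
\end{lemma}

\begin{proof}
By \eqref{reduced}, the solutions of the linearised equation are
$(\Gamma\Phi)(\theta+t\om)\,e^{tN}y$ with $y\in Y$. The operators $(\Gamma\Phi)^{\pm1}$ are
uniformly bounded, and $e^{tN}$ is unitary on $\bigoplus_{j\ne0}E_j$. So only $N_0$ matters.

Relation \eqref{reduced} says that $\Phi N=N^0\Phi+F'(w)\Phi-\p_\om\Phi$. Average it over
$\theta$ and take the block $E_0\to E_0$. We have $\Phi=1+O(\eps)$, while $N_0$, $N^0|_{E_0}$
and $F'(w)$ are $O(\eps^2)$. With Lemma~\ref{nonlinearity} and \eqref{branch} we obtain
$$\ii H_0=\p_\zeta V(M\rho,\zeta^\rho)+O(\eps).$$
By Lemma~\ref{averaged}, the eigenvalues of $-\ii\p_\zeta V(M\rho,\zeta^\rho)$ are $0$ and
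those of the $K_v$. Since $\cD\subset\cO$ is compact, the distinct ones are uniformly
separated. By the contour formula for spectral projections, each of them gives rise to a
cluster of eigenvalues of $H_0$, whose spectral subspace is $O(\eps)$-close to the
unperturbed one.

If $\rho$ is not elliptic, some real matrix $K_v$ has a pair of non-real conjugate
eigenvalues. Then $N_0$ has an eigenvalue with positive real part, which gives instability.

Let $\rho$ be elliptic and let $\alpha$ be an eigenvalue of $K_v$, with eigenvector $y$. The
matrix $K_v$ is self-adjoint for $\sg\cdot\cdot$. If $\sg yy$ were zero, $y$ would lie in the
range of $K_v-\alpha$, and $\alpha$ would not be simple. So $\sg yy\ne0$. By
Lemma~\ref{spectrum}, all summands in which $\alpha$ occurs carry the same matrix and the
same form. Hence the form is definite on the whole eigenspace of $\alpha$. It remains
definite on the nearby spectral subspace of $H_0$. As $e^{tN_0}$ preserves the form, it is
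bounded on this subspace.

It remains to consider the spectral subspace $E^c$ of the cluster near $0$. It has dimension
$2n$, and the form is non-degenerate on it. Let $\xi_l$ be as in \eqref{tangent}, and put
$y_l=\Phi^{-1}\xi_l$. Differentiating $\p_\om z=X(z)$ in $\theta_l$ gives $\cE'(w)\xi_l=0$,
and so $(\p_\om-N)y_l=0$. All $T_k$ are injective. Therefore $y_l$ is a constant vector in
$\ker N_0\subset E^c$.

The vectors $y_1,\dots,y_n$ are independent by \eqref{tangent}, and $\sg{y_l}{y_{l'}}=0$ by
Lemma~\ref{noether}. So their span $E^t$ is its own orthogonal complement in $E^c$. Since
$N_0$ is skew and vanishes on $E^t$, it maps $E^c$ into $E^t$. Thus $e^{tN}y=y+tN_0y$ for
$y\in E^c$. The vector $\Gamma\Phi N_0y$ is a combination of the $\p_lz$, so it is tangent to
the torus.
\end{proof}

\subsection{End of the proof}
Let $\Sigma=\{\rho\in\R^n_+:1/4<|\rho|<1\}$ and $\eps_j=2^{-j}$. The open shells
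$\eps_j^2\Sigma$ are disjoint, and they cover $\{I\in\R^n_+:|I|<1\}$ up to a null set.

For each $q\ge1$ choose finitely many disjoint closed cubes in $\cO\cap\Sigma$ which cover
$\Sigma$ up to measure $1/q$. For all $j$ beyond some $j(q)$, the preceding construction
applies to each of these cubes with $\eps=\eps_j$. Increase $j(q)$ so that, in addition,
Lemma~\ref{measure} removes a total measure at most $1/q$, and \eqref{close2} implies
\eqref{close}. The latter is possible because $|I|>\eps^2/4$. We may assume that $j(q)$ is
strictly increasing.

For $j(q)\le j<j(q+1)$, let $\fJ_j$ be the union of the sets $\eps_j^2\cD'$ over the $q$-th
family of cubes. Put $\fJ=\bigcup_{j\ge j(1)}\fJ_j$. The relative measure of $\fJ_j$ in its
shell tends to $1$, so $\fJ$ has density one at the origin. The sets $\fJ_j$ are compact and
lie in disjoint open shells. Hence the maps $U'$ and $\Omega'$ constructed on them are
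continuous on $\T^n\times\fJ$ and $\fJ$, and satisfy \eqref{close}, i) and ii).

Ellipticity is invariant under scaling, and a set of density one meets every non-empty open
cone in a set of positive measure. So iii) follows from Lemmas~\ref{stability}
and~\ref{spectrum}.\qed

\begin{thebibliography}{99}

\bibitem{BaB} D.~Bambusi and C.~Bardelle, \emph{Invariant tori for commuting Hamiltonian
PDEs}, arXiv:0805.2758.

\bibitem{BeB} M.~Berti and L.~Biasco, \emph{Branching of Cantor manifolds of elliptic tori
and applications to PDEs}, Comm. Math. Phys. 305 (2011), 741--796.

\bibitem{BDM} R.~Bhatia, C.~Davis and A.~McIntosh, \emph{Perturbation of spectral subspaces
and solution of linear operator equations}, Linear Algebra Appl. 52/53 (1983), 45--67.

\bibitem{B} J.~Bourgain, \emph{Quasi-periodic solutions of Hamiltonian perturbations of 2D
linear Schr\"odinger equations}, Ann. of Math. 148 (1998), 363--439.

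\bibitem{CW} W.~Craig and C.~E.~Wayne, \emph{Newton's method and periodic solutions of
nonlinear wave equations}, Comm. Pure Appl. Math. 46 (1993), 1409--1498.

\bibitem{EGK} L.~H.~Eliasson, B.~Gr\'ebert and S.~B.~Kuksin, \emph{KAM for the nonlinear beam
equation}, Geom. Funct. Anal. 26 (2016), 1588--1715. Numbering refers to arXiv:1604.01657.

\bibitem{EK} L.~H.~Eliasson and S.~B.~Kuksin, \emph{KAM for the nonlinear Schr\"odinger
equation}, Ann. of Math. 172 (2010), 371--435.

\bibitem{GY} J.~Geng and J.~You, \emph{KAM tori for higher dimensional beam equations with
constant potentials}, Nonlinearity 19 (2006), 2405--2423.

\bibitem{GP} B.~Gr\'ebert and E.~Paturel, \emph{KAM for the Klein Gordon equation on
$\mathbb S^d$}, arXiv:1601.00610.

\bibitem{JS} \`A.~Jorba and C.~Sim\'o, \emph{On quasi-periodic perturbations of elliptic
equilibrium points}, SIAM J. Math. Anal. 27 (1996), 1704--1737.

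\bibitem{KP} S.~B.~Kuksin and J.~P\"oschel, \emph{Invariant Cantor manifolds of
quasi-periodic oscillations for a nonlinear Schr\"odinger equation}, Ann. of Math. 143
(1996), 149--179.

\bibitem{Mo} J.~Moser, \emph{Convergent series expansions for quasi-periodic motions}, Math.
Ann. 169 (1967), 136--176.

\bibitem{Po} J.~P\"oschel, \emph{A KAM-theorem for some nonlinear partial differential
equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 23 (1996), 119--148.

\bibitem{PP1} C.~Procesi and M.~Procesi, \emph{A normal form of the non-linear Schr\"odinger
equation}, arXiv:1005.3838.

\bibitem{PP2} M.~Procesi and C.~Procesi, \emph{A KAM algorithm for the resonant non-linear
Schr\"odinger equation}, Adv. Math. 272 (2015), 399--470.

\bibitem{Xu} J.~Xu, \emph{On small perturbation of two-dimensional quasi-periodic systems
with hyperbolic-type degenerate equilibrium point}, J. Differential Equations 250 (2011),
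551--571.

\bibitem{YS} V.~A.~Yakubovich and V.~M.~Starzhinskii, \emph{Linear differential equations
with periodic coefficients}, Wiley, 1975.

\bibitem{Yo} Y.~Yomdin, \emph{The geometry of critical and near-critical values of
differentiable mappings}, Math. Ann. 264 (1983), 495--515.

\end{thebibliography}

\end{document}
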